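\documentclass[aps,preprint,pre,eqsecnum,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\bb}{\bm{b}}
\newcommand{\be}{\bm{e}}
\newcommand{\bn}{\bm{\nu}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bx}{\bm{\xi}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bu}{\bm{u}}
\newcommand{\ein}{\epsilon_{\text{in}}}
\newcommand{\qout}{q_{\text{out}}}
\newcommand{\emp}{\eta^{\text{emp}}}
\begin{document}
\title{Maximum efficiency of molecular motors based on protein friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The highest efficiency available to a motor that moves by modulating its friction with a featureless track is determined exactly. The limit $\eta^*$ depends only on the friction coefficients. It holds for any number of heads, any elastic forces and any chemical kinetics, with or without thermal noise. Explicit motors approach it at finite power. For the two-headed model of Mogilner et al., with a ratio $\kappa$ of protein friction to solvent friction,
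$\eta^*=(\sqrt{2+2\kappa}-1-\sqrt\kappa)/(\sqrt{2+2\kappa}+1+\sqrt\kappa)<3-2\sqrt2$.
This is also the supremum of the efficiency at maximum power (EMP) studied by Fogedby and Svane, and it equals 11.2\% at $\kappa=50$. With the same friction coefficients, reversible kinetics and $15\,k_BT$ per ATP, an idealized two-state motor converts more than 10.9\% of the ATP free energy into work at maximum power, compared with the 1.1\% found previously.
\end{abstract}
\maketitle

\section{\label{intro}Introduction}

How efficiently a molecular motor can turn chemical free energy into work is a central question in the statistical physics of small systems \cite{Julicher97,Seifert12}. The motors work at a single temperature, so the second law only requires the efficiency to be below unity. Motors that step in the periodic potential of a filament can come close to this limit \cite{Parmeggiani99}, and their efficiency at maximum power (EMP) can also be high \cite{Schmiedl08,VdB12}.

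A different mechanism relies on protein friction \cite{Tawada91}. In the model of Mogilner, Mangel and Baskin \cite{Mogilner98}, two heads are joined by a spring whose rest length follows the ATP cycle. The track exerts no periodic force. It only raises the friction of one head during part of the cycle. Related mechanisms drive active elastic dimers \cite{Kumar08,Baule08}, swimmers with variable drag \cite{Avron05,Hayakawa26}, and a recently proposed dimer with feedback-controlled friction \cite{Wu26}.

For a motor moving with mean velocity $v$ against a load $f$, two efficiencies are of interest,
\begin{equation}
\eta=\frac{p}{\ein},\qquad \eta_2=\frac{p}{J\Delta\mu}.
\label{effs}
\end{equation}
Here $p=fv$ is the power, $\ein=p+\qout$ the rate of energy input to the mechanical degrees of freedom, and $\qout$ the frictional dissipation rate. The rate of ATP consumption is $J$, and $\Delta\mu$ is the free energy released per ATP. The EMP is the efficiency at the load $f>0$ that maximizes $p$.

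The velocity of the Mogilner model was found in Ref.~\cite{Fogedby04}, and its energetics was worked out by Fogedby and Svane \cite{Fogedby13}. They obtained an EMP of about one per mille for biological parameters. By plotting their solution they found a plateau of order 10\% at fast switching, and a largest value of 1.1\% for $\eta_2$ at maximum power. Their analysis concerns harmonic springs, two states and constant rates. Thermal noise is neglected, and the inclusion of the hydrolysis itself is left open.

General bounds derived since then do not settle how much better such a motor could do. The thermodynamic uncertainty relation \cite{Pietzonka16} and the Jensen bound \cite{Leighton22,Leighton24} both limit the efficiency at a given velocity and load, but both limits tend to unity at stall. The minimum dissipation theorems of Refs.~\cite{Nasouri21,Daddi23} are sharp, but they concern deterministic swimmers of fixed shape.

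Here we find the least upper bound on $\eta$ and $\eta_2$ for the entire class of friction motors, including thermal noise and reversible chemistry. The bound is a function of the friction coefficients alone. For heads with independent friction it is also the least upper bound on the EMP.

Section \ref{model} defines the class of motors. Section \ref{energy} derives the bound and states in what sense it is attained. In Sec.~\ref{discussion} we apply it to the Mogilner model and compare with earlier work, and Sec.~\ref{summary} summarizes. The longer calculations are given in the appendices.

\section{\label{model}Model}

\subsection{The Mogilner model}

We use the notation of Ref.~\cite{Fogedby13}. The active head at $x$ and the passive head at $y$ obey
\begin{equation}
\zeta_n\dot x=-\frac{\partial U_n}{\partial x}-f,\qquad
\zeta_v\dot y=-\frac{\partial U_n}{\partial y},\qquad
U_n=\frac{k_n}{4}(\Delta y-L_n)^2,
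\label{mog}
\end{equation}
where $\Delta y=y-x$. The index $n=r,s$ labels the relaxed state R and the strained state S, with $L_r>L_s$. The active head has the protein friction $\zeta_r=\zeta_p$ in R and the solvent friction $\zeta_s=\zeta_v$ in S.

The rate from R to S is $g_s$ and the rate from S to R is $g_r$, so the occupation probabilities are $P_n=g_n/(g_r+g_s)$. We also define
\begin{equation}
\kappa=\frac{\zeta_p}{\zeta_v}>1,\quad
\alpha_n=\frac{\zeta_n}{\zeta_n+\zeta_v},\quad
\Gamma_n=\frac{k_n}{2\zeta_v\alpha_n},\quad
q_r=\frac{g_s}{\Gamma_r},\quad q_s=\frac{g_r}{\Gamma_s},
\label{defs}
\end{equation}
together with $\Delta\alpha=\alpha_r-\alpha_s$ and $Q=q_r+q_s$.

\subsection{General friction motors}

A general friction motor has $N\ge2$ heads at positions $\bX=(x_1,\dots,x_N)$ and finitely many chemical states $n$. In state $n$ it has a potential $U_n(\bX)$ and a symmetric positive definite friction matrix $Z_n$. The equation of motion is
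\begin{equation}
Z_n\dot{\bX}=-\nabla U_n-f\bb+\bm{R}(t),\qquad
\langle\bm{R}(t)\bm{R}(t')^{\mathsf T}\rangle=2TZ_n\delta(t-t'),
\label{lang}
\end{equation}
with $k_B=1$. Let $\be=(1,\dots,1)$. The fixed vector $\bb$, with $\bb\cdot\be=1$, specifies where the load acts.

The essential assumption is that the track is featureless. The potentials and the transitions then depend only on the shape $\bY=\Pi\bX$, where $\Pi$ is the projection orthogonal to $\be$. We consider stationary states of $(\bY,n)$ in which the averages below are finite and no boundary terms arise at infinity. The driving can be of two kinds.

In a \emph{mechanical} model $T=0$ and the switching rule is arbitrary. It may depend on the shape and have memory. We put $\bn=\dot{\bX}$. The Mogilner model is of this kind.

In a \emph{chemical} model $T>0$ and the transitions are reversible reactions. A reaction $c$ leads from $n$ to $n'$ and consumes $m_c$ ATP molecules. Its forward and backward rates obey local detailed balance,
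\begin{equation}
w_c^+(\bY)/w_c^-(\bY)=\exp[(U_n-U_{n'}+m_c\Delta\mu)/T].
\label{ldb}
\end{equation}
In this case $\bn$ denotes the local mean velocity \cite{Seifert12}. In terms of the stationary density $\psi_n(\bY)$ it is
\begin{equation}
\bn_n=-Z_n^{-1}(\nabla\phi_n+f\bb),\qquad \phi_n=U_n+T\ln\psi_n .
\label{lmv}
\end{equation}
With the reaction fluxes $j_c=w_c^+\psi_n-w_c^-\psi_{n'}$, the stationary Fokker--Planck equation reads
\begin{equation}
\nabla\cdot(\psi_n\bn_n)=\sum_{c\ \text{into}\ n}j_c-\sum_{c\ \text{out of}\ n}j_c ,
\label{fp}
\end{equation}
and $J=\sum_cm_c\int j_c\,d\bY$.

For both kinds of driving we have
\begin{equation}
\be\cdot Z\bn=-f,\qquad \langle\bn\rangle=v\be,\qquad
\qout=\langle\bn\cdot Z\bn\rangle ,
\label{basic}
\end{equation}
where brackets denote stationary averages. The first relation is the force balance. It holds in every configuration, because $\be\cdot\nabla U_n=\be\cdot\nabla\psi_n=0$. The second follows from the stationarity of the shape. The third is the dissipation rate used in Ref.~\cite{Fogedby13} when $T=0$, and $T$ times the frictional entropy production rate when $T>0$.

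\section{\label{energy}Energetics and efficiency}

\subsection{Energetics}

We first recall the standard relation between the two efficiencies in a chemical model \cite{Parmeggiani99,Seifert12}. The affinity of reaction $c$ is
\begin{equation}
A_c=T\ln\frac{w_c^+\psi_n}{w_c^-\psi_{n'}}=\phi_n-\phi_{n'}+m_c\Delta\mu,
\label{aff}
\end{equation}
and it has the same sign as $j_c$. Equations (\ref{lmv}) and (\ref{basic}) give $\ein=-\langle\bn\cdot\nabla\phi\rangle$. Integrating by parts and using (\ref{fp}), we find
\begin{equation}
\ein=J\Delta\mu-\sum_c\int j_cA_c\,d\bY\le J\Delta\mu .
\label{chem}
\end{equation}
Thus $\eta_2\le\eta$ whenever $p>0$.

To evaluate $\ein$ we introduce two mobilities,
\begin{equation}
\mu_0=\Big\langle\frac{1}{\be\cdot Z\be}\Big\rangle,\qquad
\mu_1=\frac{1}{\be\cdot\langle Z^{-1}\rangle^{-1}\be}.
\label{mu01}
\end{equation}
They depend on the dynamics only through the occupation probabilities $P_n$. They belong to the two velocity fields
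\begin{equation}
\bn^{(0)}=\frac{\be}{\be\cdot Z\be},\qquad
\bn^{(1)}=Z^{-1}\bl,\qquad \bl=\mu_1\langle Z^{-1}\rangle^{-1}\be .
\label{fields}
\end{equation}
The first describes a rigid motor pulled by a unit force. The second describes a motor on which a unit force is shared among the heads in fixed proportions $\bl$, with $\bl\cdot\be=1$. For $i=0,1$ we have $\be\cdot Z\bn^{(i)}=1$ and $\langle\bn^{(i)}\rangle=\mu_i\be$.

Consider the scalar product $(\bn,\bn')=\langle\bn\cdot Z\bn'\rangle$, for which $\qout=\|\bn\|^2$. From (\ref{basic}) and (\ref{fields}),
\begin{gather}
(\bn^{(0)},\bn^{(0)})=(\bn^{(0)},\bn^{(1)})=\mu_0,\qquad (\bn^{(1)},\bn^{(1)})=\mu_1,\\
(\bn^{(0)},\bn)=-\mu_0f,\qquad (\bn^{(1)},\bn)=v .
\end{gather}
Hence $\bn^{(1)}-\bn^{(0)}$ is orthogonal to $\bn^{(0)}$ and has squared norm $\mu_1-\mu_0\ge0$. If $\mu_1=\mu_0$ the two fields coincide, so that $v=-\mu_0f$ and no work is delivered. Otherwise the projection of $\bn$ on the plane spanned by the two fields is
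\begin{equation}
\hat{\bn}=-f\bn^{(0)}+\frac{v+\mu_0f}{\mu_1-\mu_0}\,(\bn^{(1)}-\bn^{(0)}),
\label{proj}
\end{equation}
with $\|\hat{\bn}\|^2=\mu_0f^2+(v+\mu_0f)^2/(\mu_1-\mu_0)$. Adding $p=fv$ to $\qout=\|\hat{\bn}\|^2+\|\bn-\hat{\bn}\|^2$, we obtain the exact relation
\begin{equation}
\ein=\frac{(v+\mu_0f)(v+\mu_1f)}{\mu_1-\mu_0}+\|\bn-\hat{\bn}\|^2 .
\label{ident}
\end{equation}

\subsection{Efficiency}

For $p>0$ we divide (\ref{ident}) by $fv$ and use $v/f+\mu_0\mu_1f/v\ge2\sqrt{\mu_0\mu_1}$. This gives
\begin{equation}
\eta\le\frac{\sqrt{\mu_1}-\sqrt{\mu_0}}{\sqrt{\mu_1}+\sqrt{\mu_0}},
\label{bound1}
\end{equation}
with equality if and only if
\begin{equation}
\bn=\hat{\bn}\qquad\text{and}\qquad v=\sqrt{\mu_0\mu_1}\,f .
\label{equal}
\end{equation}

It remains to maximize $\mu_1/\mu_0$ over the $P_n$. For vectors $\bl$ with $\bl\cdot\be=1$, define
\begin{equation}
W_n(\bl)=(\be\cdot Z_n\be)(\bl\cdot Z_n^{-1}\bl),\qquad
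W=\min_{\bl}\max_nW_n(\bl).
\label{W}
\end{equation}
The minimum of $\bl\cdot\langle Z^{-1}\rangle\bl$ over such vectors is $\mu_1$, and it is attained at the $\bl$ of (\ref{fields}). In terms of the normalized weights $\pi_n=P_n/(\mu_0\,\be\cdot Z_n\be)$ we therefore have
\begin{equation}
\frac{\mu_1}{\mu_0}=\min_{\bl}\sum_n\pi_nW_n(\bl)\le W .
\label{ratio}
\end{equation}

Equality can be reached. Let $\bl^*$ minimize the convex function $\max_nW_n$. At a minimum, some convex combination of the gradients along the constraint plane vanishes, where only states with $W_n(\bl^*)=W$ take part. Choose the coefficients of this combination as the $\pi_n$. Then $\bl^*$ also minimizes the convex function $\sum_n\pi_nW_n$, and the minimum is $W$. We call the corresponding $P_n\propto\pi_n\,\be\cdot Z_n\be$ the optimal occupations.

Combining (\ref{chem}), (\ref{bound1}) and (\ref{ratio}), we arrive at the main result. At every load for which $p>0$,
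\begin{equation}
\eta_2\le\eta\le\eta^*=\frac{\sqrt W-1}{\sqrt W+1}.
\label{main}
\end{equation}
The first inequality refers to chemical models and the second to both kinds. The derivation of (\ref{main}) also applies to friction matrices that depend on the shape, if the maximum in (\ref{W}) includes all shapes.

For two heads with $Z_n=\text{diag}(\zeta_{1n},\zeta_{2n})$, $W$ is elementary. Put $a_n=\zeta_{1n}/(\zeta_{1n}+\zeta_{2n})=\cos^2\varphi_n$. Then
\begin{equation}
W_n=1+\frac{(\lambda_1-a_n)^2}{a_n(1-a_n)} .
\end{equation}
The optimal $\lambda_1$ lies between the smallest and largest values $a_-$ and $a_+$. Since $(\lambda_1-a)/\sqrt{a(1-a)}$ decreases with $a$, only these two values matter. Equating their $W_n$ gives
$\sqrt{W-1}=(a_+-a_-)/[\sqrt{a_+(1-a_+)}+\sqrt{a_-(1-a_-)}]=\tan\theta$, where $\theta$ is the range of the angles $\varphi_n$. Consequently
\begin{equation}
\eta^*=\tan^2\frac{\theta}{2},\qquad
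\theta=\max_n\varphi_n-\min_n\varphi_n,\qquad
\varphi_n=\arctan\sqrt{\zeta_{2n}/\zeta_{1n}} .
\label{two}
\end{equation}

For the friction coefficients of the Mogilner model, $\cos\theta=(1+\sqrt\kappa)/\sqrt{2+2\kappa}$, and
\begin{equation}
\eta^*=\frac{\sqrt{2+2\kappa}-1-\sqrt\kappa}{\sqrt{2+2\kappa}+1+\sqrt\kappa}<3-2\sqrt2 .
\label{etamog}
\end{equation}
The optimal occupations are
\begin{equation}
P_r=\frac{\sqrt\kappa}{1+\sqrt\kappa},\qquad P_s=\frac{1}{1+\sqrt\kappa},
\label{Popt}
\end{equation}
since insertion in (\ref{mu01}) gives $\mu_1=P_s/\zeta_v$ and $\mu_0=\mu_1\cos^2\theta$.

\subsection{Optimal motors}

The conditions (\ref{equal}) concern the velocities. It is not evident that an autonomous motor can satisfy them, especially at maximum power or in the presence of noise. For $W>1$ the following three statements show that (\ref{main}) cannot be improved.

(i) Let the $Z_n$ be any diagonal friction matrices, and let the load act on one head. There are mechanical models with harmonic potentials and constant rates whose EMP is arbitrarily close to $\eta^*$. The proof is in Appendix \ref{harm}.

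(ii) Let the $Z_n$ be any friction matrices, and fix any $T>0$, $\Delta\mu>0$ and power $p>0$. There are chemical models, consuming one ATP per cycle and delivering the power $p$, whose $\eta_2$ is arbitrarily close to $\eta^*$. The proof is in Appendix \ref{chemapp}.

(iii) For the friction coefficients of the Mogilner model there is a two-state chemical motor with $\eta_2=\eta^*$ at a finite load, whose efficiency at maximum power satisfies
\begin{equation}
\eta^*\left[1-\frac{\eta^*}{2}(1+\sqrt\kappa)^2\Big(\frac{T}{\Delta\mu}\Big)^2\right]\le\eta_2^{\text{emp}}\le\eta^* .
\label{emp2}
\end{equation}
This motor has a constant tension in each state and reacts only at the two ends of its stroke, where the reactions are taken to be fast enough to equilibrate. None of its parameters depends on the load. It is solved in Appendix \ref{relay}.

\section{\label{discussion}Discussion}

We first return to the original model (\ref{mog}). In Appendix \ref{mogapp} we evaluate both terms of (\ref{ident}) at arbitrary load. The velocity is $v=v^0-\mu f$, as in Ref.~\cite{Fogedby04}, and the EMP takes the closed form
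\begin{gather}
\frac{1}{\emp}=\frac{(\mu+\mu_0)(\mu+\mu_1)}{\mu(\mu_1-\mu_0)}+\Sigma\,\frac{(\mu+\mu_0)^2}{\mu},
\label{empmog}\\
\mu=\frac{\mu_0+(\alpha_sq_r+\alpha_rq_s)\langle\zeta^{-1}\rangle}{1+Q},
\label{mob}\\
\Sigma=\frac{\zeta_v}{(\Delta\alpha)^2(2+Q)}\left[\frac{\alpha_r(1+q_s)}{P_rq_r}+\frac{\alpha_s(1+q_r)}{P_sq_s}\right].
\label{Sigma}
\end{gather}
The term containing $\Sigma$ is the cost of variations in the stroke speed within each state. The same appendix shows that $\emp\to\eta^*$, at finite power, for
\begin{equation}
\frac{g_r}{g_s}=\sqrt\kappa,\qquad \frac{k_s}{k_r}=\sqrt{\frac{1+\kappa}{2}},\qquad g_r,g_s\to\infty .
\label{design}
\end{equation}
Thus (\ref{etamog}) is the exact supremum of the EMP studied in Ref.~\cite{Fogedby13}.

The biological parameters used there are $\kappa=50$, $P_r=P_s=1/2$, $q_r=0.196$ and $q_s=0.002$. The two terms of (\ref{empmog}) are then about $15$ and $1.25\times10^3$, giving $\emp\approx0.8\times10^{-3}$. This confirms the per mille scale of Ref.~\cite{Fogedby13} and identifies its cause. About 99\% of the input is lost because the stroke is uneven: the stiff spring contracts abruptly and then waits for the next transition.

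The limit for $\kappa=50$ is $\eta^*=0.1116$. The plateau value $0.12$ quoted in Ref.~\cite{Fogedby13} is therefore slightly too high. Along the line $q_r=13q_s$ indicated there, and with the spring constants used there, (\ref{empmog}) tends to $0.109$. By (\ref{main}), anharmonic springs, additional chemical states and strain-dependent rates cannot raise the efficiency above $0.1116$. Even an arbitrarily large protein friction leaves it below $0.172$.

The efficiency relative to ATP, on the other hand, can be raised tenfold from the 1.1\% of Ref.~\cite{Fogedby13}. For the same values $\kappa=50$ and $\Delta\mu=15T$, Eq.~(\ref{emp2}) gives
\begin{equation}
0.109<\eta_2^{\text{emp}}<0.112 .
\end{equation}
The constant tension makes the stroke uniform, and the reactions occur where their affinities vanish. The benefits of constant stroke speed and of localized transitions are known from swimmers \cite{Avron05} and ratchets \cite{Parmeggiani99}, respectively. For a stroke of 20~nm and $\zeta_v=10^{-6}$~pN\,s/nm at room temperature, Eq.~(\ref{star}) gives a load of 1.3~pN and a turnover of about $2\times10^4$~s$^{-1}$. The latter is well above the rates of $10^3$~s$^{-1}$ assumed in Ref.~\cite{Fogedby13}.

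Higher efficiencies require a different pattern of friction. If the friction of the passive head can be chosen freely, (\ref{two}) is largest when it equals $\sqrt{\zeta_p\zeta_v}$. Then $\eta^*=[(\kappa^{1/4}-1)/(\kappa^{1/4}+1)]^2$, which is $0.206$ at $\kappa=50$. If the two heads bind alternately, (\ref{two}) gives
\begin{equation}
\eta^*=\left(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\right)^2,
\label{kant}
\end{equation}
which is $0.566$ at $\kappa=50$.

No motor with more heads can exceed (\ref{kant}). If all eigenvalues of the $Z_n$ lie between $\zeta_v$ and $\zeta_p$, the Kantorovich inequality \cite{Horn} states that $(\be\cdot Z_n\be)(\be\cdot Z_n^{-1}\be)\le N^2(1+\kappa)^2/4\kappa$. Choosing $\bl=\be/N$ in (\ref{W}) gives $W\le(1+\kappa)^2/4\kappa$, which corresponds to (\ref{kant}).

We next compare with the general bounds. For diagonal friction, the Jensen bound of Leighton and Sivak \cite{Leighton24} reads $\qout\ge v^2/\mu_1$ in our notation. It amounts to projecting on $\bn^{(1)}$ alone, so it is implied by (\ref{ident}). It gives $\eta\le(1+v/\mu_1f)^{-1}$, which is $0.556$ at the optimal working point for $\kappa=50$, five times the true limit. The uncertainty relation gives $\eta_2\le(1+vT/D_{\text{eff}}f)^{-1}$ \cite{Pietzonka16} and requires the diffusion coefficient $D_{\text{eff}}$ of the motor. Neither expression excludes efficiencies near unity close to stall. Equation (\ref{ident}) shows that a friction motor still consumes at least $\mu_0\mu_1f^2/(\mu_1-\mu_0)$ at stall, so its efficiency vanishes there.

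Several ingredients of the derivation have precedents. Bounding the dissipation by projection on a trial field is the method of Dechant and Sasa \cite{Dechant18}. The idea that an optimal active motion is a superposition of two passive ones is due to Nasouri, Vilfan and Golestanian \cite{Nasouri21}. At $f=0$ the first term of (\ref{ident}) has the form of their bound, with $\mu_0$ and $\mu_1$ replacing the no-slip and perfect-slip mobilities. The two mobilities themselves correspond to the rigid-body and preaveraged estimates of polymer dynamics \cite{Fixman83}.

Equation (\ref{bound1}) has the form found by Kedem and Caplan for linear energy converters \cite{Kedem65}, although no linear response is assumed here. Likewise, (\ref{kant}) is what resistive force theory gives for a rigid helical propeller with drag anisotropy $\kappa$; see Refs.~\cite{Purcell97,Childress12} for the efficiency of such propellers. What is added here is the identity (\ref{ident}) for loaded, fluctuating motors, the optimization (\ref{W}) over all kinetics, and the proof that autonomous motors approach the resulting limit.

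\section{\label{summary}Summary}

We have determined the highest efficiency of a motor driven by modulated friction. It is given by (\ref{W}) and (\ref{main}), and for two heads by the angle formula (\ref{two}). The same number is the supremum of the mechanical efficiency and of the efficiency relative to ATP. For diagonal friction it is also the supremum of the mechanical EMP. For the Mogilner model this replaces a numerically observed plateau by the exact value (\ref{etamog}), with optimal parameters (\ref{design}).

For the EMP relative to ATP we have obtained the bracket (\ref{emp2}), for the friction coefficients of the Mogilner model. It closes as $\Delta\mu/T\to\infty$, but we have not found the exact optimum at fixed $\Delta\mu/T$. All results assume overdamped motion, friction linear in the velocities, a constant load and a featureless track. A periodic track potential invalidates the force balance in (\ref{basic}), which is why stepping motors are not subject to the limit.

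\appendix

\section{\label{mogapp}The EMP of the Mogilner model}

Let $u=d\Delta y/dt$. The force balance $\zeta_n\dot x+\zeta_v\dot y=-f$ gives
\begin{equation}
\dot y=\alpha_nu-\frac{f}{\zeta_n+\zeta_v},\qquad
\zeta_n\dot x^2+\zeta_v\dot y^2=\zeta_v\alpha_nu^2+\frac{f^2}{\zeta_n+\zeta_v}.
\label{kin}
\end{equation}
Denote the average conditional on state $n$ by $\langle\cdot\rangle_n$. Since $\langle u\rangle=0$, we may put $I=P_r\langle u\rangle_r=-P_s\langle u\rangle_s$. Then
\begin{equation}
v+\mu_0f=\Delta\alpha\,I,\qquad
\qout=\mu_0f^2+\zeta_v\sum_nP_n\alpha_n\langle u^2\rangle_n .
\label{vq}
\end{equation}

By (\ref{mog}), $u=-\Gamma_n(\Delta y-\ell_n)$ with $\ell_n=L_n+f/\zeta_n\Gamma_n$. The variable $z=(\Delta y-\ell_s)/(\ell_r-\ell_s)$ therefore obeys $\dot z=\Gamma_r(1-z)$ in R and $\dot z=-\Gamma_sz$ in S. This is a standard dichotomous process \cite{Horsthemke84}. In the stationary state the two probability fluxes cancel, $\Gamma_r(1-z)\psi_r=\Gamma_sz\psi_s\equiv\Phi$, and
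\begin{equation}
\Phi'=g_r\psi_s-g_s\psi_r=\Big(\frac{q_s}{z}-\frac{q_r}{1-z}\Big)\Phi .
\end{equation}
Hence $\psi_r\propto z^{q_s}(1-z)^{q_r-1}$ and $\psi_s\propto z^{q_s-1}(1-z)^{q_r}$. The moments of these beta distributions are
\begin{equation}
\langle1-z\rangle_r=\frac{q_r}{1+Q},\qquad
\langle(1-z)^2\rangle_r=\frac{q_r(1+q_r)}{(1+Q)(2+Q)},
\end{equation}
and the same expressions with $q_r$ replaced by $q_s$ for $\langle z\rangle_s$ and $\langle z^2\rangle_s$. It follows that
\begin{equation}
I=\frac{g_rg_s}{g_r+g_s}\,\frac{\ell_r-\ell_s}{1+Q},\qquad
\langle u^2\rangle_{r,s}=\frac{I^2}{P_{r,s}^2}\left[1+\frac{1+q_{s,r}}{q_{r,s}(2+Q)}\right].
\label{mom}
\end{equation}

The first of these relations shows that $v=v^0-\mu f$, with
\begin{equation}
\mu=\mu_0+\frac{\Delta\alpha}{1+Q}\Big(\frac{q_sP_s}{\zeta_v}-\frac{q_rP_r}{\zeta_p}\Big).
\end{equation}
Using $\mu_0=\langle\alpha/\zeta\rangle$ we obtain (\ref{mob}).

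From (\ref{mu01}) we have $\zeta_v\mu_0=1-\langle\alpha\rangle$ and $\zeta_v\mu_1=1-1/\langle\alpha^{-1}\rangle$, so that
\begin{equation}
\zeta_v\Big(\frac{\alpha_r}{P_r}+\frac{\alpha_s}{P_s}\Big)=\frac{(\Delta\alpha)^2}{\mu_1-\mu_0}.
\end{equation}
Inserting (\ref{mom}) in (\ref{vq}) now gives (\ref{ident}) with $\|\bn-\hat{\bn}\|^2=\Sigma\,(v+\mu_0f)^2$. At maximum power $v=\mu f$, and (\ref{empmog}) follows.

For the parameters (\ref{design}) the occupations are those of (\ref{Popt}), and $q_r/q_s=\sqrt{\alpha_r/\alpha_s}$. As the rates grow at fixed spring constants, $\Sigma\to0$ and $v^0$ has a positive limit. Moreover,
\begin{equation}
\mu\to\sqrt{\alpha_r\alpha_s}\,\langle\zeta^{-1}\rangle=\frac{1}{\zeta_v\sqrt{2+2\kappa}}=\sqrt{\mu_0\mu_1}.
\end{equation}
Both conditions (\ref{equal}) are thus met in the limit, and $\emp\to\eta^*$.

\section{\label{harm}Optimal harmonic motors}

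Here we prove statement (i). Take the optimal occupations, discard the states with $P_n=0$, and let $\bb=(1,0,\dots,0)$. The motor switches from any state to state $m$ at the rate $gP_m$, where $g$ will be large.

Choose $\omega\in(0,1)$ such that $\omega\mu_0+(1-\omega)\mu_1=\sqrt{\mu_0\mu_1}$. With $\bl$ from (\ref{fields}), define
\begin{equation}
\bm a_n=Z_n\bn^{(0)}_n,\qquad
\bm h_n=\omega\bm a_n+(1-\omega)\bl-\bb,\qquad \bm d=-\Pi\bb .
\end{equation}
For diagonal friction, $\bm a_n$ and $\bl$ have positive components that sum to one. Hence $\bm h_n\cdot\be=0$ and $\bm h_n\cdot\bm d=-\bm h_n\cdot\bb>0$.

Let $K_\perp$ be the projection orthogonal to both $\be$ and $\bm d$. For constants $F,\Lambda>0$ we set
\begin{equation}
U_n=\tfrac12\bY\cdot K_n\bY-F(\bl-\bm a_n)\cdot\bY,\qquad
K_n=\frac{\bm h_n\bm h_n^{\mathsf T}}{\bm h_n\cdot\bm d}+\Lambda K_\perp .
\end{equation}
Each $K_n$ is positive definite on the space of shapes, and $K_n\bm d=\bm h_n$. In terms of $\bx=\bY-f\bm d$ the equation of motion becomes
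\begin{gather}
\bn=\bar{\bn}_n-Z_n^{-1}K_n\bx,
\label{nub}\\
\bar{\bn}=F(\bn^{(1)}-\bn^{(0)})-f\,[\omega\bn^{(0)}+(1-\omega)\bn^{(1)}].
\end{gather}
The field $\bar{\bn}$ lies in the plane of $\bn^{(0)}$ and $\bn^{(1)}$, and
\begin{equation}
\langle\bar{\bn}\rangle=[F(\mu_1-\mu_0)-\sqrt{\mu_0\mu_1}\,f]\,\be .
\label{vbar}
\end{equation}
It remains to show that $\bx$ becomes small as $g\to\infty$. Projecting (\ref{nub}) on the shapes gives $\dot{\bx}=-C_n\bx+\bu_n$, where $C_n=\Pi Z_n^{-1}K_n$, $\bu_n=\Pi\bar{\bn}_n$ and $\langle\bu\rangle=0$.

We first check the stability of the averaged motion. The matrix $M=\Pi\langle Z^{-1}\rangle\Pi$ is positive definite on the shapes, and $M^{-1}\langle C\rangle=\Lambda K_\perp+B$ with $B$ independent of $\Lambda$. Since $\Pi\langle\bn^{(0)}\rangle=\Pi\langle\bn^{(1)}\rangle=0$,
\begin{equation}
B\bm d=M^{-1}\Pi\langle Z^{-1}\bm h\rangle=M^{-1}\Pi\langle Z^{-1}\rangle(\bl-\bb)=\bl-\bb .
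\end{equation}
Thus $\bm d\cdot B\bm d=1-\lambda_1>0$. Within the space of shapes, $K_\perp$ vanishes only along $\bm d$. We can therefore fix $\Lambda$ so large that the quadratic form $\bx\cdot M^{-1}\langle C\rangle\bx$ is positive definite.

Next we use a perturbed Lyapunov function \cite{Blankenship78}. Put $V=\bx\cdot M^{-1}\bx$ and
\begin{equation}
V_n=V+g^{-1}[\bu_n-(C_n-\langle C\rangle)\bx]\cdot\nabla V .
\end{equation}
The generator of the process acts as $\mathcal LV_n=(\bu_n-C_n\bx)\cdot\nabla V_n+g(\sum_mP_mV_m-V_n)$. Since $\sum_mP_mV_m=V$, we find
\begin{equation}
\mathcal LV_n=-2\bx\cdot M^{-1}\langle C\rangle\bx+O\big((1+|\bx|^2)/g\big)\le-c_1|\bx|^2+c_2/g
\label{lyap}
\end{equation}
for large $g$, with positive constants $c_1$ and $c_2$.

The same estimate with $\bu_n=0$, for which $c_2=0$, shows that two solutions with a common switching history converge exponentially in mean square. There is thus a unique stationary state, in which $\bx$ is linear in $(F,f)$. By (\ref{lyap}), $\langle|\bx|^2\rangle=O(1/g)$.

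It follows that $v$ is a linear function of $f$ whose coefficients tend to those of (\ref{vbar}). At maximum power we then have $v/f\to\sqrt{\mu_0\mu_1}$. Also $\|\bn-\hat{\bn}\|\le\|\bn-\bar{\bn}\|\to0$, uniformly for bounded $f$. Equation (\ref{ident}) gives $\emp\to\eta^*$.

\section{\label{chemapp}Optimal chemical motors}

To prove statement (ii) we prescribe the stationary state and then find potentials and rates that produce it. Take the optimal occupations and number the occupied states cyclically. Choose $f>0$ and $v=\sqrt{\mu_0\mu_1}\,f$ such that $fv=p$. The velocities $\hat{\bn}_n$ of (\ref{proj}) satisfy the first two relations of (\ref{basic}) and give $\ein=p/\eta^*$.

For $0<\delta<1$ put $J=\ein/[(1-\delta)\Delta\mu]$ and $\bu_n=\Pi\hat{\bn}_n$. Since $\sum_nP_n\bu_n=0$, the points defined by $\bY_{n+1}=\bY_n+P_n\bu_n/J$ form a closed polygon in the space of shapes. Let $\Theta$ be a smooth probability density that is positive inside a small ball about the origin and zero outside. Define
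\begin{equation}
\psi_n(\bY)=J\int_0^{P_n/J}\Theta(\bY-\bY_n-\bu_nt)\,dt,\qquad
j_n(\bY)=J\,\Theta(\bY-\bY_n).
\end{equation}
Then $\int\psi_n\,d\bY=P_n$ and $\nabla\cdot(\psi_n\hat{\bn}_n)=j_n-j_{n+1}$. This is (\ref{fp}) for a cycle in which reaction $n$ leads from state $n-1$ to state $n$. We let reaction 1 consume one ATP and the others none.

For the potentials we take
\begin{equation}
U_n=\phi_n-T\ln\psi_n,\qquad \phi_n=E_n-(Z_n\hat{\bn}_n+f\bb)\cdot\bY ,
\end{equation}
with constants $E_n$. The potential is infinite where $\psi_n=0$, corresponding to links of finite extensibility. The vector $Z_n\hat{\bn}_n+f\bb$ is orthogonal to $\be$, so (\ref{lmv}) gives $\bn_n=\hat{\bn}_n$.

The affinities (\ref{aff}) at the corners of the polygon add up to
\begin{equation}
\sum_nA_n(\bY_n)=\Delta\mu-\frac1J\sum_nP_n(Z_n\hat{\bn}_n+f\bb)\cdot\hat{\bn}_n
=\Delta\mu-\frac{\ein}{J}=\delta\,\Delta\mu .
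\end{equation}
We choose the $E_n$ so that all $A_n(\bY_n)$ are equal, and hence positive. The functions $A_n$ do not depend on $\Theta$. For a sufficiently small ball, each $A_n$ is therefore bounded below by a positive constant on the support of $j_n$.

Where $j_n>0$, both $\psi_{n-1}$ and $\psi_n$ are positive, and we set
\begin{equation}
w_n^+=\frac{j_n}{\psi_{n-1}(1-e^{-A_n/T})},\qquad
w_n^-=\frac{j_n}{\psi_n(e^{A_n/T}-1)} .
\end{equation}
Elsewhere both rates vanish. These rates obey (\ref{ldb}), reproduce the fluxes $j_n$, and give a finite mean number of transitions per unit time. Hence $\psi_n$ is the stationary state of a chemical model with $\eta_2=p/J\Delta\mu=(1-\delta)\eta^*$. Since $\delta$ is arbitrary, statement (ii) follows.

\section{\label{relay}A two-state chemical motor at maximum power}

\subsection{Definition}

In this appendix we use units with $\zeta_v=1$, and $P_r$ and $P_s$ denote the fixed numbers (\ref{Popt}). With $c=\cos\theta$, direct substitution gives
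\begin{gather}
\alpha_r=2c^2P_r^2,\qquad \alpha_s=c^2(P_r^2+P_s^2),\qquad
\frac{\alpha_r}{P_r}+\frac{\alpha_s}{P_s}=\frac{c^2}{P_s},\\
P_r-P_s=\tan\theta,\qquad \Delta\alpha=c\sin\theta .
\end{gather}
The separation is confined to $0\le\Delta y\le\ell$, where $\ell$ is arbitrary. We define
\begin{equation}
f^*=\frac{(1-c)\Delta\mu}{\Delta\alpha\,\ell},\qquad
J^*=\frac{P_s\Delta\mu}{c\,\ell^2},\qquad
u_r^*=\frac{J^*\ell}{P_r},\qquad u_s^*=-\frac{J^*\ell}{P_s},
\label{star}
\end{equation}
and take the potentials
\begin{equation}
U_r=F_r\Delta y,\qquad U_s=F_s\Delta y+T\ln\sqrt\kappa,\qquad
F_n=(1-\alpha_n)f^*-\alpha_nu_n^* .
\end{equation}
These definitions imply $(F_s-F_r)\ell=\Delta\mu$.

The reaction R$\to$S takes place at $\Delta y=\ell$ and consumes one ATP. The reaction S$\to$R takes place at $\Delta y=0$ and consumes none. Both are equilibrated, so (\ref{ldb}) gives $\psi_s/\psi_r=P_s/P_r$ at both ends. The affinities vanish, and $\ein=J\Delta\mu$ by (\ref{chem}).

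Write the load as $f=f^*(1+\chi)$. In state $n$ the separation has diffusion coefficient $T/\alpha_n$ and drift $-F_n/\alpha_n+f/\zeta_n=\gamma_nu_n^*$, where
\begin{equation}
\gamma_r=1+P_s\tau,\qquad \gamma_s=1-P_r\tau,\qquad
\tau=\tau_0\chi,\qquad \tau_0=\frac{\tan(\theta/2)}{P_r}.
\end{equation}
At $\chi=0$ the stationary solution is $\psi_n=P_n/\ell$. It has $J=J^*$ and
\begin{equation}
v=v^*=-P_rF_r-P_sF_s=cP_sf^*=P_rP_s\tau_0\Delta\mu/\ell .
\end{equation}
With $p^*=f^*v^*$ we obtain $\eta_2=p^*/J^*\Delta\mu=(1-c)/(1+c)=\eta^*$.

Only a bounded range of loads needs to be considered. The first relation of (\ref{kin}) holds for the local mean velocities, so $v+\mu_0f=\Delta\alpha\,J\ell$ at any load, with $\mu_0$ evaluated for the actual occupations. For $f,v>0$, Eqs.~(\ref{ident}) and (\ref{ratio}) then give
\begin{equation}
\frac{\Delta\mu}{\Delta\alpha\,\ell}>\frac{\mu_1f}{\mu_1-\mu_0}\ge\frac{f}{1-c^2},
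\end{equation}
that is, $-1<\chi<c$. In this range $\gamma_r$ and $\gamma_s$ are positive.

\subsection{Solution at arbitrary load}

The P\'eclet numbers of the two strokes are $B_n=\gamma_nB_n^*$, with
\begin{equation}
B_r^*=2cP_rP_s\frac{\Delta\mu}{T},\qquad B_s^*=c(P_r^2+P_s^2)\frac{\Delta\mu}{T}.
\end{equation}
They satisfy $1/B_r^*+1/B_s^*=c\vartheta$, where $\vartheta=T/(P_rP_s\Delta\mu)$.

Let $z=\Delta y/\ell$ in R and $z=1-\Delta y/\ell$ in S, and put $\rho_n=\ell\psi_n/P_n$ and $j=J/J^*$. The stationary equations are
\begin{equation}
j=\gamma_n\rho_n-\rho_n'/B_n^*,\qquad \rho_r(1)=\rho_s(0),\qquad \rho_s(1)=\rho_r(0).
\end{equation}
Thus $\rho_n-j/\gamma_n$ is proportional to $e^{B_nz}$. With $d=\rho_r(1)-\rho_r(0)$, the sum of the two end values can be computed in either state, which gives
\begin{equation}
2j/\gamma_r+d\coth(B_r/2)=2j/\gamma_s-d\coth(B_s/2).
\end{equation}
The integrals of the $\rho_n$ over $z$ are $\bar\rho_r=j/\gamma_r+d/B_r$ and $\bar\rho_s=j/\gamma_s-d/B_s$. We introduce
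\begin{equation}
H=\frac{2}{\coth(B_r/2)+\coth(B_s/2)},\quad
h=H\Big(\frac1{B_r}+\frac1{B_s}\Big),\quad
E=H\Big(\frac{P_r}{B_r}-\frac{P_s}{B_s}\Big).
\end{equation}
Since $\coth x>\max(1,1/x)$ for $x>0$, both $H$ and $h$ lie between 0 and 1. The normalization $P_r\bar\rho_r+P_s\bar\rho_s=1$ yields
\begin{gather}
j=\frac{\gamma_r\gamma_s}{D},\qquad d=\frac{H\tau}{D},\qquad
\bar\rho_s-1=\frac{P_r\tau(1-h)}{D},\\
D=1-\tau\tan\theta+\tau E=\gamma_r\gamma_s+P_rP_s\tau^2+\tau E .
\label{D}
\end{gather}

Averaging the local mean velocity of the passive head gives $v=-\sum_nP_n\bar\rho_nF_n-Td/\ell$. Hence
\begin{equation}
\frac{p}{p^*}=(1+\chi)(1-\chi G),\qquad G=\frac{1-h+\vartheta H}{D}.
\label{pp}
\end{equation}
Using $c\vartheta=\gamma_r/B_r+\gamma_s/B_s$, we can rewrite $G$ as
\begin{equation}
G=1+\frac{(1-c)\vartheta H+(1-h)\tau\tan\theta}{D}.
\label{G}
\end{equation}

\subsection{The efficiency at maximum power}

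For $\chi>0$ we have $E\ge-P_s$, because $H<B_s$. Then $D\ge\gamma_s>0$ and $G>1$, so $p<p^*$ by (\ref{pp}). The maximum power is therefore reached at some $\chi\le0$.

For $-1<\chi\le0$ we have $P_r|\tau|<\tan(\theta/2)<\tan\theta$. This has two consequences,
\begin{gather}
\gamma_r\gamma_s=1+|\tau|(\tan\theta-P_rP_s|\tau|)\ge1,
\label{gg}\\
P_rB_r-P_sB_s=cP_s(\tan\theta+P_r\tau)\Delta\mu/T>0 .
\end{gather}
The second means that $B_r/(B_r+B_s)>P_s$. Hence $E=h[P_r-B_r/(B_r+B_s)]\le\tan\theta$, and $D\ge1$.

It follows from (\ref{G}) that $G\le1+(1-c)\vartheta$. By (\ref{pp}), a load with $\chi<0$ and $p\ge p^*$ must have $G(1-|\chi|)\ge1$. At maximum power we therefore have
\begin{equation}
\frac{|\chi|}{1-|\chi|}\le(1-c)\vartheta .
\end{equation}

Finally, $E\le P_r/(\gamma_rB_r^*)$ and $\gamma_r\ge1-|\chi|$. With (\ref{D}) and (\ref{gg}) we obtain at maximum power
\begin{equation}
\frac1j\ge1-\frac{P_r\tau_0}{B_r^*}\,\frac{|\chi|}{1-|\chi|}
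\ge1-\frac{\eta^*\tan\theta}{2P_r^2P_s^2}\Big(\frac{T}{\Delta\mu}\Big)^2,
\end{equation}
where we used $(1-c)/c=\tan(\theta/2)\tan\theta$. Here $\tan\theta/P_r^2=1-1/\kappa<1$ and $1/P_s=1+\sqrt\kappa$. Since the maximum power is at least $p^*$, we have $\eta_2^{\text{emp}}\ge\eta^*/j$. This proves the lower bound in (\ref{emp2}), and the upper bound is (\ref{main}).

\begin{thebibliography}{99}
\bibitem{Julicher97} F. J\"ulicher, A. Ajdari, and J. Prost, Rev. Mod. Phys. {\bf 69}, 1269 (1997).
\bibitem{Seifert12} U. Seifert, Rep. Prog. Phys. {\bf 75}, 126001 (2012).
\bibitem{Parmeggiani99} A. Parmeggiani, F. J\"ulicher, A. Ajdari, and J. Prost, Phys. Rev. E {\bf 60}, 2127 (1999).
\bibitem{Schmiedl08} T. Schmiedl and U. Seifert, EPL {\bf 83}, 30005 (2008).
\bibitem{VdB12} C. Van den Broeck, N. Kumar, and K. Lindenberg, Phys. Rev. Lett. {\bf 108}, 210602 (2012).
\bibitem{Tawada91} K. Tawada and K. Sekimoto, J. Theor. Biol. {\bf 150}, 193 (1991).
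\bibitem{Mogilner98} A. Mogilner, M. Mangel, and R. J. Baskin, Phys. Lett. A {\bf 237}, 297 (1998).
\bibitem{Kumar08} K. V. Kumar, S. Ramaswamy, and M. Rao, Phys. Rev. E {\bf 77}, 020102 (2008).
\bibitem{Baule08} A. Baule, K. V. Kumar, and S. Ramaswamy, J. Stat. Mech. P11008 (2008).
\bibitem{Avron05} J. E. Avron, O. Kenneth, and D. H. Oaknin, New J. Phys. {\bf 7}, 234 (2005).
\bibitem{Hayakawa26} H. Hayakawa, arXiv:2608.24158 (2026).
\bibitem{Wu26} S. Wu, C. Li, S. Yang, et al., arXiv:2612.16029 (2026).
\bibitem{Fogedby04} H. C. Fogedby, R. Metzler, and A. Svane, Phys. Rev. E {\bf 70}, 021905 (2004).
\bibitem{Fogedby13} H. C. Fogedby and A. Svane, \emph{Energetics and efficiency of a molecular motor model}, arXiv:1307.1988 (2013).
\bibitem{Pietzonka16} P. Pietzonka, A. C. Barato, and U. Seifert, J. Stat. Mech. 124004 (2016).
\bibitem{Leighton22} M. P. Leighton and D. A. Sivak, Phys. Rev. Lett. {\bf 129}, 118102 (2022).
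\bibitem{Leighton24} M. P. Leighton and D. A. Sivak, Phys. Rev. E {\bf 109}, L012101 (2024); arXiv:2305.11287.
\bibitem{Nasouri21} B. Nasouri, A. Vilfan, and R. Golestanian, Phys. Rev. Lett. {\bf 126}, 034503 (2021).
\bibitem{Daddi23} A. Daddi-Moussa-Ider, R. Golestanian, and A. Vilfan, Nat. Commun. {\bf 14}, 6060 (2023).
\bibitem{Horn} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed. (Cambridge University Press, Cambridge, 2013).
\bibitem{Dechant18} A. Dechant and S.-i. Sasa, Phys. Rev. E {\bf 97}, 062101 (2018).
\bibitem{Fixman83} M. Fixman, J. Chem. Phys. {\bf 78}, 1588 (1983).
\bibitem{Kedem65} O. Kedem and S. R. Caplan, Trans. Faraday Soc. {\bf 61}, 1897 (1965).
\bibitem{Purcell97} E. M. Purcell, Proc. Natl. Acad. Sci. USA {\bf 94}, 11307 (1997).
\bibitem{Childress12} S. Childress, J. Fluid Mech. {\bf 705}, 77 (2012).
\bibitem{Horsthemke84} W. Horsthemke and R. Lefever, \emph{Noise-Induced Transitions} (Springer, Berlin, 1984).
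\bibitem{Blankenship78} G. Blankenship and G. C. Papanicolaou, SIAM J. Appl. Math. {\bf 34}, 437 (1978).
\end{thebibliography}
\end{document}
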